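\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\ex}{\mathbf{E}}
\DeclareMathOperator*{\pr}{\mathbf{Pr}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\epsilon}

\title{Exactly Truthful Mechanisms for Combinatorial Public Projects\\ from Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Combinatorial Public Projects}, a planner selects at most $k$ out of $m$ projects for $n$ players with private valuations. A truthful-in-expectation $(1-1/e)$-approximation is known for matroid rank sums and, more generally, for sums of gross substitutes valuations. It requires the players to compute their exact expected values for lotteries. With ordinary value queries, only approximate truthfulness was known.

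We give an \emph{exactly} truthful-in-expectation $(1-1/e)$-approximation mechanism for the same valuations that uses only value queries. It runs in expected polynomial time for arbitrary real valuations, and a variant runs in worst-case polynomial time for valuations of polynomial bit length. In every run, each player pays a non-negative amount that is at most his value for the outcome. The same guarantees hold for combinatorial auctions.

We also show that the result does not extend from a cardinality constraint to a matroid constraint. For partition matroids we obtain the ratio $\Omega(1/\log m)$. No constant ratio is possible unless $NP=RP$, and under a slightly stronger assumption our ratio is optimal up to a factor $O(\log\log m)$.
\end{abstract}

\section{Introduction}

Algorithmic mechanism design asks how well an optimization problem can be approximated in polynomial time when its input is held by self-interested players. \emph{Combinatorial Public Projects} (CPP), introduced by Papadimitriou, Schapira and Singer \cite{PSS08}, is one of its standard test cases. Each of $n$ players has a private value $v_i(S)$ for each set $S$ of projects, and we seek a set of at most $k$ projects with large welfare $\sum_i v_i(S)$. The usual way to access such exponentially large objects is a \emph{value query}: name a set $S$ and learn $v_i(S)$.

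The main positive result for CPP is due to Dughmi \cite{D11}. Using the convex rounding framework of Dughmi, Roughgarden and Yan \cite{DRY11}, he gave a truthful-in-expectation $(1-1/e)$-approximation for matroid rank sum valuations, running in expected polynomial time. The journal version of the two papers \cite{DRY16} extends this to non-negative sums of gross substitutes valuations. The ratio is optimal, since doing better is NP-hard even for known coverage valuations \cite{F98}.

These mechanisms do not work with value queries. They solve a convex program exactly, and to do so they ask each player for his exact expected value of a lottery with exponentially large support. This is a strong assumption. Dughmi, Roughgarden, Vondr\'ak and Yan \cite{DRVY11} showed that the lottery queries of \cite{DRY11} are \#P-hard for a single matroid rank function, and that answering one can take exponentially many value queries. Expected values can be estimated by sampling, but a player can exploit the error. The best known guarantee with value queries is therefore $(1-\eps)$-approximate truthfulness, for inverse polynomial $\eps$ \cite{DRVY11}. Dughmi \cite{D11} points out this gap, and Dughmi and Vondr\'ak \cite{DuV11} remark that value queries seem too weak to make these mechanisms exactly truthful.

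We show that value queries suffice for exact truthfulness, with no loss in the ratio.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, strengthens the CPP theorems of \cite{D11,DRY16} in three ways.
\begin{enumerate}
\item The mechanism uses only value queries, and only on feasible sets. It remains exactly truthful-in-expectation and $(1-1/e)$-approximate.
\item When values are $b$-bit integers, the running time is $\poly(n,m,b)$ in the worst case. For arbitrary real values it is $\poly(n,m)$ in expectation.
\item Payments are non-negative and individually rational in every run. This was left open in \cite{D11}.
\end{enumerate}
The theorem follows from a general reduction, which also removes lottery queries from the combinatorial auction of \cite{DRY11,DRY16} (Theorem~\ref{thm:auction}).

The idea is to replace optimization by sampling. We draw a long list of outcomes from a P\'olya urn, reweight lists exponentially by their average welfare, and return a random entry. The weight of a list can be computed exactly with value queries. The concave function of \cite{D11} appears only in the analysis, where it shows that a simple Markov chain on lists mixes rapidly. The weights must be normalized by the scale of the reported valuations, which players can manipulate. We cancel this incentive exactly by adjusting the probabilities of a few fixed outcomes.

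It is natural to ask for the same theorem under any matroid constraint, where the ratio $1-1/e$ is achievable for matroid rank sums if incentives are ignored \cite{CCPV07}. We disprove this, assuming $NP\ne RP$. For partition matroids, we place the best truthful ratio between $\Omega(1/\log m)$ and $O(\log\log m/\log m)$ (Theorems~\ref{thm:partition} and~\ref{thm:hard}).

\subsection{Additional Related Work}

Two known lower bounds limit other extensions of Theorem~\ref{thm:main}. For general submodular valuations, truthful-in-expectation mechanisms with polynomially many value queries lose a factor $m^{\Omega(1)}$ \cite{DuV11}. If exactly $k$ projects must be chosen, there is no constant ratio for coverage valuations unless $NP\subseteq P/\mathrm{poly}$ \cite{DoV12}. Our hardness proof follows the level-by-level boosting strategy of these two papers, with a gadget in the style of Feige \cite{F98}.

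Exponential reweighting is the exponential mechanism of McSherry and Talwar \cite{MT07}. Huang and Kannan \cite{HK12} showed that it is truthful with suitable payments, and noted that it cannot be implemented efficiently for CPP. We apply it to lists of outcomes under a correlated prior. Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN17} used entropy regularization and Bernoulli factories to remove sampling error from Bayesian reductions. We use their Bernoulli race, and a factory of Huber \cite{H16}.

Our passage from rapid mixing to exact sampling is that of G\"obel, Liu, Manurangsi and Pappik \cite{GLMP24}. Absorbing small errors with a strictly truthful mechanism is an idea of Nissim, Smorodinsky and Tennenholtz \cite{NST12}. Charging a fraction of the realized value goes back to Lavi and Swamy \cite{LS05}, who compute the fraction from exact expected values. Ezra \cite{E26} recently built ex-post individually rational mechanisms on top of maximal-in-distributional-range rules, for a different objective in which payments count as a loss.

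\section{Preliminaries}

\subsection{Combinatorial Public Projects}

An instance of CPP has projects $[m]$, a bound $1\le k\le m$, and valuations $v_1,\dots,v_n:2^{[m]}\to\RR_+$ that are monotone and vanish on $\emptyset$. The feasible sets are those of size at most $k$.

Our reduction uses only the following structure. A \emph{welfare problem} has a finite set $\Omega$ of outcomes, encoded by strings of length $\poly(n,m)$ and recognizable in polynomial time. It has a null outcome $\bot$, and a known list of $g\le\poly(n,m)$ \emph{anchor} outcomes $o_1,\dots,o_g$. For $h:\Omega\to\RR$, define the \emph{scale} $\sigma(h)=\sum_{\ell=1}^g h(o_\ell)$, which is linear in $h$. All valuations lie in a convex cone $\C$ of functions satisfying
\[
v(\bot)=0\qquad\text{and}\qquad 0\le v(o)\le\sigma(v)\quad\text{for all }o\in\Omega .
\]
For CPP with submodular valuations, $\bot=\emptyset$ and the anchors are the singletons.

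\subsection{Mechanism Design Basics}

A mechanism maps reported valuations to a random outcome $o$ and random payments $p_1,\dots,p_n$. It is \emph{truthful-in-expectation} if, whatever the others report, player $i$ maximizes $\ex[v_i(o)-p_i]$ by reporting $v_i$. It is \emph{$\alpha$-approximate} if its expected welfare is at least $\alpha$ times the optimum.

Our allocation rules $\A$ depend only on the reported welfare function $v=\sum_i v_i$. Such a rule is \emph{maximal-in-distributional-range} (MIDR) \cite{DD09} if $\ex[v(\A(v))]\ge\ex[v(\A(v'))]$ for all $v,v'\in\C$. An MIDR rule is truthful-in-expectation when the expected payment of each player $i$ is the VCG payment
\begin{equation}\label{eq:vcg}
\ex[w(\A(w))]-\ex[w(\A(v))],\qquad\text{where } w=\textstyle\sum_{j\ne i}v_j .
\end{equation}

\subsection{Gross Substitutes Sum Valuations}

A \emph{gross substitutes sum} (GSS) is a non-negative combination of monotone gross substitutes valuations that vanish on $\emptyset$. This class contains all matroid rank sums, and hence all coverage functions. The \emph{discrete Hessian} of $v$ at $S$ is the matrix
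\[
\Hs_S(i,j)=v(S\cup\{i,j\})-v(S\cup\{i\})-v(S\cup\{j\})+v(S).
\]
We use only the following property of GSS valuations. A short proof is in Appendix~\ref{app:facts}.

\begin{fact}[\cite{DRY16}]\label{fact:nsd}
A GSS valuation is monotone and submodular, and each of its discrete Hessians is negative semi-definite.
\end{fact}

\subsection{Oracles and Running Time}

Our mechanisms access $v_i$ only by asking for $v_i(o)$ with $o\in\Omega$. We consider two models of computation. In the \emph{real model}, values are arbitrary reals. Arithmetic, comparison, $\exp$, $\ln$, and drawing a uniform number from $[0,1]$ take unit time. In the \emph{bit model}, values are integers in $[0,2^b]$ for a known $b$, and the mechanism is a Turing machine with fair coins.

\subsection{Convex Rounding}

Let $K$ be a product of $R$ probability simplices, with $d\le\poly(n,m)$ coordinates in total. We call the simplices \emph{urns} and the coordinates \emph{colors}. A \emph{rounding scheme} assigns to each $x\in K$ a distribution $r(x)$ on $\Omega$. Write $G_v(x)=\ex_{o\sim r(x)}[v(o)]$. The scheme is \emph{convex} if, for each $v\in\C$, the function $G_v$ is continuous and concave on $K$, and twice continuously differentiable in the relative interior of $K$. It is \emph{$\alpha$-approximate} if $\max_K G_v\ge\alpha\max_\Omega v$ for each $v\in\C$.

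We need schemes that can be run from samples of $x$. A \emph{ticket} consists of a sequence of $L$ colors from each urn, and a \emph{seed} from a set $\Xi$ of all bit strings of some fixed length. Under the distribution $Q_x$, the colors are drawn independently according to $x$, and the seed is independent and uniform.

\begin{definition}\label{def:urn}
A rounding scheme is \emph{urn-based} if, given an integer $\beta\ge1$, we can choose $L$ and $\Xi$ and a map $B\mapsto o(B)$ from tickets to outcomes, with the following properties. Tickets have size $\poly(n,m,\beta)$, and the map is computable in time $\poly(n,m,\beta)$. For every $x\in K$, the law of $o(B)$ for $B\sim Q_x$ is within total variation distance $1/\beta$ of $r(x)$.
\end{definition}

The next lemma restates the rounding scheme of \cite{D11} in this language.

\begin{lemma}[\cite{D11,DRY16}]\label{lem:cpp}
CPP with GSS valuations has a convex, urn-based, $(1-(1-1/k)^k)$-approximate rounding scheme.
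\end{lemma}
\begin{proof}
Use one urn with colors $[m]$, and let $r(x)$ be the set of projects seen in $k$ independent draws from $x$. This is urn-based with $L=k$ and an empty seed. The function $G_v$ is a polynomial, and is linear if $k=1$. For $k\ge2$, let $S$ be the set seen in $k-2$ draws. The second derivative of $G_v$ along a vector $u$ with $\sum_ju_j=0$ is
\[
k(k-1)\ex\Big[\sum_{i,j}u_iu_j\,v(S\cup\{i,j\})\Big]=k(k-1)\ex[u^T\Hs_Su]\le0 .
\]
Finally, let $x$ be uniform on an optimal set $S^*$ of size $k$. By submodularity, each draw closes in expectation at least a $1/k$ fraction of the remaining gap to $v(S^*)$.
\end{proof}

\section{The Mechanism}

\begin{theorem}\label{thm:main}
Combinatorial public projects with GSS valuations has a $(1-1/e)$-approximate, truthful-in-expectation mechanism that uses only value queries. In every run, the payment of each player lies between $0$ and his reported value for the chosen outcome. There is such a mechanism
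\begin{enumerate}
\item[(a)] in the real model, with expected running time $\poly(n,m)$; and
\item[(b)] in the bit model, with worst-case running time $\poly(n,m,b)$.
\end{enumerate}
\end{theorem}

We derive this from a general reduction.

\begin{theorem}\label{thm:reduction}
Suppose a welfare problem has a convex, urn-based, $\alpha$-approximate rounding scheme. Then for each $\eps>0$ it has $(\alpha-\eps)$-approximate mechanisms with all the other properties in Theorem~\ref{thm:main}. The running times are also polynomial in $1/\eps$.
\end{theorem}

Since $(1-1/k)^k\le e^{-1-1/(2k)}\le 1/e-1/(11k)$, Theorem~\ref{thm:main} follows from Lemma~\ref{lem:cpp} and Theorem~\ref{thm:reduction} with $\eps=1/(11k)$.

The proof of Theorem~\ref{thm:reduction} is organized as follows. Section~\ref{sec:rule} defines the allocation rule, and Section~\ref{sec:midr} shows that it is MIDR and $(1-\eps)\alpha$-approximate (Lemma~\ref{lem:midr}). Section~\ref{sec:mixing} analyzes a Markov chain (Lemma~\ref{lem:gap}), which Section~\ref{sec:exact} uses to implement the rule exactly (Lemma~\ref{lem:implement}). Section~\ref{sec:pay} supplies the payments (Lemma~\ref{lem:pay}). These lemmas give part (a). Part (b) is deduced from it in Appendix~\ref{app:worst}. Throughout, ``polynomial'' means $\poly(n,m,1/\eps)$.

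\subsection{The Urn Allocation Rule}\label{sec:rule}

We may assume that $\eps\in\{1/2,1/4,1/8,\dots\}$. Set
\[
\kappa=\eps/g,\qquad\delta=\kappa/24,\qquad\beta=\lceil4d/\delta^2\rceil,\qquad M=\beta^2 ,
\]
and take the tickets of Definition~\ref{def:urn} for this $\beta$. A \emph{list} is a sequence $\omega=(B_1,\dots,B_M)$ of tickets. It contains $N=RLM$ draws of colors. For $h:\Omega\to\RR$, we write $h(B)$ for $h(o(B))$, and $\bar h(\omega)=\frac1M\sum_{a}h(B_a)$.

Define a prior $\pi$ on lists as follows. Draw $x\in K$ with density proportional to $\prod_jx_j$, and then draw $M$ independent tickets from $Q_x$. This density is a product of Dirichlet$(2,\dots,2)$ densities. So $\pi$ is also generated by P\'olya's process: each urn starts with two balls of each of its colors, and every ball drawn is returned together with a new ball of the same color. Seeds are independent and uniform.

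For $f:\Omega\to\RR$, define
\[
\Phi(f)=\frac1\beta\ln\ex_{\omega\sim\pi}\big[e^{\beta\bar f(\omega)}\big],\qquad
\mu_f(\omega)=\pi(\omega)\,e^{\beta(\bar f(\omega)-\Phi(f))},\qquad
\Delta(f)=\ex_{\mu_f}[\bar f\,]-\Phi(f).
\]
Then $\mu_f$ is a distribution on lists. The derivatives of $\Phi$ along a direction $h$ are
\begin{equation}\label{eq:derivs}
\partial_h\Phi(f)=\ex_{\mu_f}[\bar h],\qquad
\partial_h^2\Phi(f)=\beta\Var_{\mu_f}(\bar h)=\frac\beta2\ex\big[(\bar h(\omega)-\bar h(\omega'))^2\big],
\end{equation}
where $\omega,\omega'$ are independent samples from $\mu_f$. In particular, $\Phi$ is convex.

\begin{algorithm}
\caption{The Urn Allocation Rule $\A$}\label{alg:rule}
\begin{algorithmic}[1]
\item[\textbf{Input:}] Value queries to the welfare function $v=\sum_iv_i\in\C$
\item[\textbf{Output:}] An outcome in $\Omega$
\STATE If $\sigma(v)=0$, return $\bot$. Otherwise let $f=v/\sigma(v)$.
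\STATE With probability $1-\eps$, draw $\omega\sim\mu_f$ and return $o(B_a)$ for a uniform $a\in[M]$.
\STATE Otherwise, return $\bot$ with probability $(1-\eps)\Delta(f)/\kappa$, and else a uniformly random anchor.\label{step:anchor}
\end{algorithmic}
\end{algorithm}

The rule is Algorithm~\ref{alg:rule}. Step~\ref{step:anchor} compensates for the influence of the players on $\sigma(v)$. Claim~\ref{claim:potential} below shows that the probability used there lies in $[0,1/4]$.

\subsection{Truthfulness and Approximation}\label{sec:midr}

Let $z_f(x)=\big(\ex_{B\sim Q_x}[e^{f(B)/\beta}]\big)^M$. Since $M=\beta^2$, the quantity $e^{\beta\Phi(f)}$ is the average of $z_f(x)$ under the prior on $x$. For $f\in\C$, the values of $f$ lie in $[0,\sigma(f)]$, and so $|\ex_{Q_x}[f(B)]-G_f(x)|\le\sigma(f)/\beta$. Jensen's inequality and Hoeffding's lemma now give
\begin{equation}\label{eq:tilt}
-\sigma(f)\ \le\ \ln z_f(x)-\beta G_f(x)\ \le\ \sigma(f)+\sigma(f)^2/8 .
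\end{equation}

\begin{claim}\label{claim:potential}
If $f\in\C$ and $\sigma(f)=1$, then $\Phi(f)\ge\max_KG_f-2\delta$ and $0\le\Delta(f)\le\kappa/4$.
\end{claim}
\begin{proof}
Let $x^*$ maximize $G_f$, with value $G^*\le1$. Since $G_f$ is concave and non-negative, it is at least $G^*-\delta$ on the set $(1-\delta)x^*+\delta K$. The map $y\mapsto(1-\delta)x^*+\delta y$ multiplies volumes by at least $\delta^d$, and the prior density by at least $\delta^d$. So this set has prior probability at least $\delta^{2d}$. By \eqref{eq:tilt},
\[
\Phi(f)\ge G^*-\delta-\frac{2d\ln(1/\delta)+1}{\beta}\ge G^*-2\delta .
\]
Applying \eqref{eq:tilt} to $2f$ gives $\Phi(2f)\le2G^*+2.5/\beta\le2G^*+2\delta$. The function $s\mapsto\Phi(sf)$ is convex, vanishes at $0$, and has derivative $\ex_{\mu_f}[\bar f\,]$ at $1$. Hence $\Phi(f)\le\ex_{\mu_f}[\bar f\,]\le\Phi(2f)-\Phi(f)$. It follows that $0\le\Delta(f)\le\Phi(2f)-2\Phi(f)\le6\delta=\kappa/4$.
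\end{proof}

On the half-space $\{v\in\RR^\Omega:\sigma(v)>0\}$, define
\[
U(v)=(1-\eps)\,\sigma(v)\,\Phi\big(v/\sigma(v)\big)+\kappa\,\sigma(v),
\]
and put $U(0)=0$. With $f=v/\sigma(v)$, the chain rule and \eqref{eq:derivs} give
\begin{align}
\partial_hU(v)&=(1-\eps)\ex_{\mu_f}[\bar h]+\big(\kappa-(1-\eps)\Delta(f)\big)\sigma(h),\label{eq:U1}\\
\partial_h^2U(v)&=\frac{(1-\eps)\beta}{\sigma(v)}\Var_{\mu_f}\big(\bar h-\sigma(h)\bar f\,\big).\label{eq:U2}
\end{align}
Thus $U$ is convex on the half-space. It is also positively homogeneous.

\begin{lemma}\label{lem:midr}
The rule $\A$ is MIDR, and $\ex[v(\A(v))]=U(v)\ge(1-\eps)\max_KG_v$ for all $v\in\C$.
\end{lemma}
\begin{proof}
Step~\ref{step:anchor} returns each anchor with overall probability $\kappa-(1-\eps)\Delta(f)$. Comparing with \eqref{eq:U1}, we obtain
\begin{equation}\label{eq:gradient}
\ex[h(\A(v))]=\partial_hU(v)\qquad\text{for all }h\in\C\text{ and }v\in\C\setminus\{0\}.
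\end{equation}
For non-zero $v\in\C$, homogeneity gives $\partial_vU(v)=U(v)$. By Claim~\ref{claim:potential} and $\kappa\ge2\delta$, we have $U(v)\ge(1-\eps)\max_KG_v\ge0$. For non-zero $v'\in\C$, convexity gives
\[
U(v)\ge U(v')+\partial_{v-v'}U(v')=\partial_vU(v')=\ex[v(\A(v'))].
\]
The cases $v=0$ and $v'=0$ are immediate.
\end{proof}

\subsection{Rapid Mixing}\label{sec:mixing}

Fix $f\in\C$ with $\sigma(f)\le1$, and write $\mu=\mu_f$. Let $\omega_{-a}$ denote a list with its $a$th ticket removed. Algorithm~\ref{alg:chain} defines a Markov chain $P$ on lists. Each step uses one value query per player.

\begin{algorithm}
\caption{One Step of the Chain $P$}\label{alg:chain}
\begin{algorithmic}[1]
\STATE Choose $a\in[M]$ uniformly.
\STATE Draw a ticket $B\sim\pi(\,\cdot\mid\omega_{-a})$, by continuing P\'olya's process from the draws in $\omega_{-a}$.
\STATE With probability $e^{(f(B)-1)/\beta}$, replace $B_a$ by $B$.
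\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:gap}
The chain $P$ is reversible with respect to $\mu$, has non-negative eigenvalues, and has spectral gap at least $1/(20N^2M)$.
\end{lemma}

The main step is the following claim. Put a joint law on $(x,\omega)$ by reweighting the prior on pairs by $e^{\beta\bar f(\omega)}$. Then $\omega$ has law $\mu$, and $x$ has a law $\nu$ with density proportional to $z_f(x)\prod_jx_j$. Given $x$, the tickets are independent.

\begin{claim}\label{claim:latent}
Let $\chi$ be a real function on lists, and let $\psi(x)=\ex[\chi\mid x]$. Then
\[
\Var_\nu(\psi)\le9N^2\ex_\nu[\Var(\chi\mid x)] .
\]
\end{claim}
\begin{proof}
We work in the relative interior of $K$. Let $W(x)=-\beta G_f(x)-\sum_j\ln x_j$, and let $\tilde\nu$ have density proportional to $e^{-W}$. For each vector $u$ tangent to $K$, concavity of $G_f$ gives
\[
u^T\nabla^2W(x)\,u\ \ge\ \sum_j(u_j/x_j)^2 .
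\]
Let $c_j(\omega)$ count the draws of color $j$, so that $\sum_jc_j=N$. The probability of $\omega$ given $x$ is proportional to $\prod_jx_j^{c_j(\omega)}$ times a factor that does not depend on $x$. Differentiating,
\[
\partial_u\psi(x)=\Cov\Big(\chi,\ \sum_jc_ju_j/x_j\ \Big|\ x\Big).
\]
The second argument has absolute value at most $N\max_j|u_j/x_j|$. By Cauchy--Schwarz,
\[
(\partial_u\psi(x))^2\le N^2\Var(\chi\mid x)\cdot u^T\nabla^2W(x)\,u .
\]
The Brascamp--Lieb inequality (Fact~\ref{fact:bl}) yields $\Var_{\tilde\nu}(\psi)\le N^2\ex_{\tilde\nu}[\Var(\chi\mid x)]$.

We transfer this to $\nu$ by the usual perturbation argument \cite{HS87}. By \eqref{eq:tilt}, the density $d\nu/d\tilde\nu$ takes values in an interval $[\lambda_0,\lambda_1]$ with $\lambda_1/\lambda_0\le e^{17/8}<9$. Since a variance is the minimum mean squared distance to a constant, $\Var_\nu(\psi)\le\lambda_1\Var_{\tilde\nu}(\psi)$. Also $\ex_{\tilde\nu}[\Var(\chi\mid x)]\le\lambda_0^{-1}\ex_\nu[\Var(\chi\mid x)]$. The claim follows.
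\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Given $a$ and $\omega_{-a}$, the proposed ticket is accepted with a probability $\theta_a(\omega_{-a})\ge e^{-1/\beta}\ge1/2$. Conditioned on acceptance, it has law $\mu(\,\cdot\mid\omega_{-a})$. So $P$ is the average over $a$ of the operators $(1-\theta_a)I+\theta_aE_a$, where $E_a$ is conditional expectation given $\omega_{-a}$. Each of these is self-adjoint and positive semi-definite on $L^2(\mu)$. Moreover,
\[
\langle\chi,(I-P)\chi\rangle_\mu\ge\frac1{2M}\sum_a\ex[\Var(\chi\mid\omega_{-a})].
\]
On the other hand,
\begin{align*}
\Var_\mu(\chi)&=\Var_\nu(\psi)+\ex[\Var(\chi\mid x)]\le10N^2\ex[\Var(\chi\mid x)]\\
&\le10N^2\sum_a\ex[\Var(\chi\mid x,\omega_{-a})]\le10N^2\sum_a\ex[\Var(\chi\mid\omega_{-a})].
\end{align*}
The first inequality is Claim~\ref{claim:latent}. The second is the Efron--Stein inequality, applied given $x$. The third holds because conditioning reduces expected variance. Combining the two displays proves the lemma.
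\end{proof}

\subsection{Sampling Exactly}\label{sec:exact}

Every list has probability at least $\mu_*=e^{-\beta}(2d+N)^{-N}|\Xi|^{-M}$ under $\mu$, and $\ln(1/\mu_*)$ is polynomial. By Lemma~\ref{lem:gap} and the standard spectral bound \cite[Chapter 12]{LP17}, for any starting list $\omega_0$ and any $\eta\in(0,1)$,
\begin{equation}\label{eq:pointwise}
\left|\frac{P^T(\omega_0,\omega)}{\mu(\omega)}-1\right|\le\eta\quad\text{for all }\omega,\qquad\text{where }T=\Big\lceil20N^2M\ln\frac1{\eta\mu_*}\Big\rceil .
\end{equation}

\begin{claim}\label{claim:perfect}
For $f\in\C$ with $\sigma(f)\le1$, we can sample exactly from $\mu_f$ in expected polynomial time.
\end{claim}
\begin{proof}
We follow \cite{GLMP24}. Take $\eta=\mu_*^2$ in \eqref{eq:pointwise}, so that $T$ is polynomial. With probability $1-\eta$, run $T$ steps of the chain from $\omega_0$. With probability $\eta$, compute the vector
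\[
\big(\mu-(1-\eta)P^T(\omega_0,\cdot)\big)/\eta
\]
by brute force and sample from it. This vector sums to $1$, and is non-negative by \eqref{eq:pointwise}. The output has law exactly $\mu$. There are at most $1/\mu_*$ lists, so the second branch takes $\mu_*^{-2}$ times a polynomial number of operations and queries. Its contribution to the expected time is polynomial.
\end{proof}

\begin{lemma}\label{lem:implement}
The rule $\A$ can be implemented exactly, with value queries, in expected polynomial time.
\end{lemma}
\begin{proof}
By Claim~\ref{claim:perfect}, it remains to flip the coin in Step~\ref{step:anchor}. Integrating by parts and using \eqref{eq:derivs},
\[
\Delta(f)=\int_0^1s\,\frac{d^2}{ds^2}\Phi(sf)\,ds=\beta\int_0^1s\Var_{\mu_{sf}}(\bar f\,)\,ds .
\]
Draw $s\in[0,1]$ uniformly, draw $\omega,\omega'$ independently from $\mu_{sf}$, and declare heads with probability $s(\bar f(\omega)-\bar f(\omega'))^2/2$. This coin has bias $p=\Delta(f)/\beta$. We need a coin of bias $Cp$, where $C=(1-\eps)\beta/\kappa>1$. By Claim~\ref{claim:potential}, $Cp\le1/4$. Huber's Bernoulli factory (Fact~\ref{fact:huber}) produces it from $O(C)$ flips in expectation. By Wald's identity, the total expected time is polynomial.
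\end{proof}

\subsection{Computing Payments}\label{sec:pay}

\begin{lemma}\label{lem:pay}
Let $o$ be the output of $\A(v)$. In expected polynomial time, we can generate for each player $i$ a payment $p_i\in\{0,v_i(o)\}$ whose expectation is the VCG payment \eqref{eq:vcg}.
\end{lemma}
\begin{proof}
Let $\sigma_i=\sigma(v_i)$. If $\sigma_i=0$, then $v_i=0$ and we charge nothing. Otherwise let $w=v-v_i$, and for $s\in(0,1]$ put
\[
w_s=w+sv_i,\qquad f_s=w_s/\sigma(w_s),\qquad y_s=v_i/\sigma_i-f_s,\qquad u(s)=U(w_s),
\]
with $u(0)=U(w)$. The function $u$ is smooth on $[0,1]$, and is linear if $w=0$. By \eqref{eq:gradient}, $u'(s)=\ex[v_i(\A(w_s))]$. Each anchor is returned with probability at least $3\kappa/4$, so $u'(s)\ge3\kappa\sigma_i/4$. Define
\[
X=\int_0^1s\,u''(s)\,ds,\qquad Y=\int_0^1u'(s)\,ds .
\]
Integration by parts gives $X+Y=u'(1)=\ex[v_i(o)]$. By Lemma~\ref{lem:midr}, the VCG payment is $u(0)-u(1)+u'(1)=X$.

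We build two coins. Each flip begins by drawing a fresh uniform $s\in(0,1]$.
\begin{itemize}
\item The first coin draws $\omega,\omega'$ independently from $\mu_{f_s}$, and shows heads with probability
\[
(1-\eps)\cdot\frac{s\sigma_i}{\sigma(w_s)}\cdot\frac{(\bar y_s(\omega)-\bar y_s(\omega'))^2}{4}.
\]
This lies in $[0,1]$ because $|y_s|\le1$. By \eqref{eq:U2}, the coin has bias $X/(2\beta\sigma_i)$.
\item The second coin draws $o'\sim\A(w_s)$, and shows heads with probability $v_i(o')/(2\beta\sigma_i)$. It has bias $Y/(2\beta\sigma_i)$.
\end{itemize}
Now run a Bernoulli race \cite{DHKN17}, independently of $o$. In each round, choose one of the two coins uniformly and flip it. Stop at the first heads. Charge $v_i(o)$ if it came from the first coin, and charge $0$ otherwise. The first coin wins with probability $X/(X+Y)$, so $\ex[p_i]=X$. Each round ends the race with probability $(X+Y)/(4\beta\sigma_i)\ge\kappa/(6\beta)$, so the expected time is polynomial.
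\end{proof}

\section{Other Feasibility Constraints}

We apply Theorem~\ref{thm:reduction} twice more. Both applications use an \emph{independent scheme}: each urn independently selects at most one of its colors, and color $j$ is selected with probability $\varphi(x_j)$. Here $\varphi\ge0$ is a fixed function, computable to any precision in polynomial time, with $\sum_j\varphi(x_j)\le1$ on each simplex. The selections determine the outcome.

\begin{claim}\label{claim:independent}
If $|\varphi(y)-\varphi(y')|\le2|y-y'|^{1/2}$ on $[0,1]$, then the independent scheme is urn-based.
\end{claim}
\begin{proof}
Let $L$ be the least power of two with $L\ge(4d\beta)^4$. The seed consists of one element of $[L]$ for each urn. Let $\hat x_j$ be the frequency of color $j$ among the $L$ draws from its urn. Compute an integer $n_j\ge0$ with $L\varphi(\hat x_j)-2\le n_j\le L\varphi(\hat x_j)$, and let $n_j$ of the $L$ seed values select $j$. These sets of seed values can be taken disjoint within each urn. The urns select independently, and the probability of selecting $j$ differs from $\varphi(x_j)$ by at most $2\ex|\hat x_j-x_j|^{1/2}+2/L\le4L^{-1/4}$. Summing over $j$ bounds the total variation distance by $1/\beta$.
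\end{proof}

We also use the standard fact that, for submodular $v$ with $v(\emptyset)=0$, keeping each element of $S$ independently with probability $p$ leaves expected value at least $p\,v(S)$.

\subsection{Combinatorial Auctions}

Here an outcome gives disjoint bundles $S_1,\dots,S_n$ of $m$ items to $n\ge2$ players, and has welfare $\sum_iv_i(S_i)$.

\begin{theorem}\label{thm:auction}
For combinatorial auctions with GSS valuations, the conclusion of Theorem~\ref{thm:reduction} holds with $\alpha=1-(1-1/n)^n$. In particular, all the guarantees of Theorem~\ref{thm:main} hold for these auctions.
\end{theorem}
\begin{proof}
The cone $\C$ consists of the welfare functions, and the $i$th anchor gives all items to player $i$. Use one urn per item, whose colors are the players. Take $\varphi(y)=1-e^{-\lambda y}$ with $\lambda=-n\ln(1-1/n)<2$. This is the Poisson rounding of \cite{DRY11} with a larger rate. It is feasible because concavity gives $\sum_i\varphi(x_i)\le n\varphi(1/n)=1$ on each simplex, and Claim~\ref{claim:independent} applies.

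Player $i$ receives each item $j$ independently with probability $1-e^{-\lambda x_{ij}}$. As in \cite{DRY11}, differentiation shows that the Hessian of his expected value in $(x_{ij})_j$ is $\lambda^2\ex[\Hs_{S_i}]$. So the scheme is convex by Fact~\ref{fact:nsd}. At the vertex of $K$ given by an optimal allocation, each item is kept independently with probability $\varphi(1)=\alpha$. So the scheme is $\alpha$-approximate. For the last statement, take $\eps=1/(11n)$.
\end{proof}

\subsection{Partition Matroids: A Logarithmic Approximation}

In \emph{partition CPP}, the projects are divided into parts $P_1,\dots,P_R$, and a feasible set contains at most one project from each part.

\begin{theorem}\label{thm:partition}
Partition CPP with GSS valuations has $\Omega(1/\log m)$-approximate mechanisms with all the other properties in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Use one urn per part. Let $\ell=\max(2,\lceil\ln m\rceil)$, let $a=1-1/\ell\ge1/2$, and take $\varphi(y)=y^a/(e\ell)$. On each simplex, $\sum_jx_j^a\le m^{1-a}\le e$, and so $\sum_j\varphi(x_j)\le1-a$. The scheme is urn-based by Claim~\ref{claim:independent}, and is $1/(e\ell)$-approximate by considering a vertex of $K$. By Theorem~\ref{thm:reduction}, it remains to prove convexity.

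Fix an interior point $x$ and a direction $u$. Put $\dot p_j=\varphi'(x_j)u_j$ and $\ddot p_j=\varphi''(x_j)u_j^2\le0$. Let $S\sim r(x)$, and let $q_\rho=\pr[S\cap P_\rho=\emptyset]\ge a$. Let $A_\rho$ be the restriction of $-\ex[\Hs_{S\setminus P_\rho}]$ to the rows and columns in $P_\rho$. This matrix is positive semi-definite. Its $j$th diagonal entry $D_j$ is the expected marginal value of $j$ with respect to $S\setminus P_\rho$. The expected value of $S$ is affine in the selection probabilities of each part, so
\[
\partial_u^2G_v=\sum_j\ddot p_jD_j+Z,\qquad
Z=\sum_{\rho\ne\rho'}\ \sum_{j\in P_\rho,\ j'\in P_{\rho'}}\dot p_j\dot p_{j'}\ex[\Hs_{S\setminus(P_\rho\cup P_{\rho'})}(j,j')].
\]
Define a random vector by $y_j=\dot p_j\mathbf 1[S\cap P_\rho=\emptyset]/q_\rho$ for $j\in P_\rho$. Since the parts are independent,
\[
0\ge\ex[y^T\Hs_Sy]=Z-\sum_\rho q_\rho^{-1}\,\dot p^TA_\rho\dot p .
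\]
By Cauchy--Schwarz, with sums over $j\in P_\rho$,
\[
\dot p^TA_\rho\dot p\le\Big(\sum_j|\dot p_j|\sqrt{D_j}\Big)^2\le\Big(\sum_j\frac{\varphi'(x_j)^2}{|\varphi''(x_j)|}\Big)\Big(\sum_j|\ddot p_j|D_j\Big).
\]
The first factor equals $\frac a{1-a}\sum_j\varphi(x_j)\le a\le q_\rho$. Hence $Z\le\sum_j|\ddot p_j|D_j$, and $\partial_u^2G_v\le0$.
\end{proof}

\subsection{Partition Matroids: Hardness}

\begin{theorem}\label{thm:hard}
Consider truthful-in-expectation mechanisms for partition CPP with one player and an explicitly given coverage valuation, running in expected polynomial time on a probabilistic Turing machine. No such mechanism has a constant approximation ratio unless $NP=RP$. Moreover, for an absolute constant $c$, none has ratio $c\ln\ln m/\ln m$ for all large $m$ unless $NP\subseteq RTIME(N^{O(\log\log N)})$.
\end{theorem}

The notation in this subsection is independent of Section~3. Suppose the mechanism $\A$ is $\alpha$-approximate. Put $\delta=\alpha^2/64$, $D=\lceil2/\delta\rceil$ and $J=\lceil18/\alpha\rceil$. We convert a 3SAT formula of size $N$ into a label cover instance with soundness $\delta$ (Fact~\ref{fact:lc}). It has $R$ left vertices, left alphabet $[C]$, and projections $\pi_e$.

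\paragraph{A coverage function.}
Identify the right labels with distinct non-zero vectors over $\mathbb F_2$. The universe consists of the triples $(e,e',\xi)$, where $e,e'$ are edges with a common right endpoint, possibly equal, and $\xi$ is a vector in the same space. Assigning label $i$ to left vertex $a$ covers $(e,e',\xi)$ if
\[
\big(a\in e\text{ and }\langle\xi,\pi_e(i)\rangle=0\big)\quad\text{or}\quad\big(a\in e'\text{ and }\langle\xi,\pi_{e'}(i)\rangle=1\big).
\]
Let $T$ be a labeling of a $q$ fraction of the left vertices, and let $F(T)$ be the fraction of the universe that it covers.

\begin{claim}\label{claim:gadget}
We always have $F(T)\le q$. Equality holds if $T$ is part of a labeling that satisfies every edge. If the formula is unsatisfiable, then $F(T)\le q-(q^2-\delta)/4$.
\end{claim}
\begin{proof}
Take a uniform triple. By regularity and inclusion--exclusion,
\[
F(T)=q-\tfrac14\pr[\text{the left endpoints of }e,e'\text{ are labeled, and their projections differ}].
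\]
This gives the first two statements. Both endpoints are labeled with probability at least $q^2$, by Cauchy--Schwarz over the right vertices. Now label each right vertex by projecting along a random incident edge, using an arbitrary label if its left endpoint is unlabeled. The expected fraction of satisfied edges is at least the probability that both endpoints are labeled and their projections agree. For an unsatisfiable formula, that probability is thus at most $\delta$.
\end{proof}

\paragraph{The experiment.}
Create one part for each left vertex, with $C^J$ projects, so that $m=RC^J$. A \emph{level-$j$ set} contains exactly $C^j$ projects from each part. For such a set $X$, let $a_X(S)=|S\cap X|/R$. Let $t_{-1}$ be the size of the universe, which is a multiple of $R$, and let $t_j=Dt_{j-1}$ for $j\ge0$.

For $0\le j<J$, the \emph{level-$j$ experiment} is as follows. Choose a uniform level-$(j+1)$ set $X'$. In each part, split the projects of $X'$ uniformly at random into $C$ equal classes indexed by $[C]$. A project in class $i$ of part $a$ covers the same triples as assigning label $i$ to $a$. Projects outside $X'$ cover nothing. Let $f(S)$ be the fraction of the universe covered by $S$. Run $\A$ on the coverage valuation $t_jf$ to get a set $S$, and let $q=a_{X'}(S)$. The experiment \emph{succeeds} if $f(S)>q-(q^2-\delta)/4$. By Claim~\ref{claim:gadget}, it never succeeds for an unsatisfiable formula.

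\begin{claim}\label{claim:levels}
If the formula is satisfiable, then at some level the experiment succeeds with probability more than $\delta$.
\end{claim}
\begin{proof}
Let $p(v)$ be the expected payment on report $v$, shifted by a constant so that $p(0)=0$. Let $u(v)=\ex[v(\A(v))]-p(v)$. Truthfulness between $v$ and $0$ gives $0\le p(v)\le\ex[v(\A(v))]$. So if $v\le t$ on feasible sets, truthfulness gives
\begin{equation}\label{eq:deviate}
u(v')\ge\ex[v'(\A(v))]-t\qquad\text{for every coverage valuation }v'.
\end{equation}
Let $y_j\in[0,1]$ be the average of $u(t_ja_X)/t_j$ over all level-$j$ sets $X$. A level-$0$ set is feasible. So the approximation guarantee and \eqref{eq:deviate}, with $v=t_{-1}a_X$ and $v'=t_0a_X$, give $y_0\ge\alpha-1/D\ge\alpha/2$.

Suppose that every experiment succeeds with probability at most $\delta$. Fix a labeling that satisfies all edges. In the level-$j$ experiment, the classes chosen by this labeling form a uniform level-$j$ set $X$. By Claim~\ref{claim:gadget}, every feasible $S$ has $f(S)\ge f(S\cap X)=a_X(S)$. A player with valuation $t_jf$ could report $t_ja_X$, so $u(t_jf)\ge u(t_ja_X)$. Payments are non-negative, so averaging over the experiment gives
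\[
\ex[q]\ge\ex[f(S)]\ge y_j .
\]
The bound on the success probability, together with $f(S)\le q\le1$, now gives
\[
y_j\le\ex[f(S)]\le\ex[q]-\ex[q^2]/4+\delta/2\le\ex[q]-y_j^2/4+\delta/2 .
\]
Applying \eqref{eq:deviate} with $v=t_jf$ and $v'=t_{j+1}a_{X'}$ gives $y_{j+1}\ge\ex[q]-1/D$. Therefore $y_{j+1}\ge y_j+y_j^2/4-\delta$. By induction, $y_j\ge\alpha/2$ and $y_{j+1}\ge y_j+y_j^2/8$ for all $j<J$. As $y_j\le1$, this implies $1/y_{j+1}\le1/y_j-1/9$. Hence $1/y_J\le2/\alpha-J/9\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Repeat each experiment $O(1/\delta)$ times, and accept if one succeeds. Stop any run that exceeds $2/\delta$ times the bound on its expected time. By Claim~\ref{claim:levels} and Markov's inequality, this decides 3SAT with one-sided error. The number of projects, the sizes of the valuations, and the running time are all at most
\[
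N^{O(\log(2/\alpha))}\cdot\exp\big(O(\alpha^{-1}\log(2/\alpha))\big).
\]
For constant $\alpha$, this is polynomial. For $\alpha=1/\lceil\ln N\rceil$ and large $N$, it is at most $N^{c\ln\ln N}$ for an absolute constant $c$. In that case $N\le m\le N^{c\ln\ln N}$, so $c\ln\ln m/\ln m\ge\alpha$. A mechanism with this ratio is therefore $\alpha$-approximate on our instances.
\end{proof}

\begin{remark}
We have not closed the $\log\log m$ gap between Theorems~\ref{thm:partition} and~\ref{thm:hard}, and we prove no positive result for general matroids. We also do not know whether a worst-case polynomial bound on the number of queries is possible for arbitrary real valuations.
\end{remark}

\appendix

\section{Worst-Case Polynomial Time}\label{app:worst}

We prove part (b) of Theorem~\ref{thm:reduction}. Let $\mathcal M$ be the mechanism of part (a), and suppose all values are integers in $[0,2^b]$. We first truncate $\mathcal M$ with exponentially small error, and then restore exact truthfulness.

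\subsection{Truncating the Mechanism}

\begin{claim}\label{claim:truncate}
For each $t$, there is a mechanism $\mathcal M_t$ in the bit model with worst-case running time $\poly(n,m,1/\eps,b,t)$ and the following properties. On every input, its outcome and payments are jointly within total variation distance $2^{-t}$ of those of $\mathcal M$. It always charges each player either $0$ or his reported value for the outcome.
\end{claim}
\begin{proof}
Let $\tau$ be an integer parameter. We make four changes, in order.
\begin{enumerate}
\item Stop each race of Lemma~\ref{lem:pay} after $\lceil6\beta\tau/\kappa\rceil$ rounds, and charge $0$ if it is undecided. The error per race is at most $e^{-\tau}$.
\item Replace each call to the Bernoulli factory in Lemma~\ref{lem:implement} as follows. Flip the coin of bias $p$ exactly $\lceil C^2\tau\rceil$ times, let $\hat p$ be the fraction of heads, and declare heads with probability $\min(1,C\hat p)$. The error is at most $C\pr[\hat p>1/C]$. Since $p\le1/(4C)$, Hoeffding's inequality bounds this by $Ce^{-\tau}$.
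\item Replace each exact sample of a list by a run of the chain, using \eqref{eq:pointwise} with $\eta=2^{-\tau}$.
\item The procedure now makes at most $\poly(n,m,1/\eps,\tau)$ random choices. Each is either a uniform variable $s$, or a choice among polynomially many options with efficiently computable probabilities. Round each $s$ up to a multiple of $2^{-\tau}$, and make each other choice using fair coins with error at most $2^{-\tau}$.
\end{enumerate}
To bound the effect of rounding $s$, note that the probabilities are Lipschitz, with polynomial constants, in the quantities $s$, $f_s(o)$ and $s\sigma_i/\sigma(w_s)$. If $w=0$, the last two are constant on $(0,1]$. Otherwise $\sigma(w)\ge1$, and their derivatives in $s$ are at most $\sigma_i\le g2^b$ in absolute value. Coupling the choices one at a time, the total error of all four changes is at most $\poly(n,m,1/\eps,\tau)\,2^{b-\tau}$. This is below $2^{-t}$ for some $\tau=O(b+t+\log(nm/\eps))$.
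\end{proof}

\subsection{Restoring Exact Truthfulness}

Let outcomes be encoded by $\ell$-bit strings. The \emph{offer mechanism} draws a uniform $\ell$-bit string, a uniform index $i\in[2^{\lceil\log_2n\rceil}]$, and a uniform price in $\{\frac12,\frac32,\dots,2^b-\frac12\}$. Suppose the string encodes an outcome $o$, that $i\le n$, and that the reported $v_i(o)$ exceeds the price. Then the mechanism chooses $o$ and charges player $i$ the price. Otherwise it chooses $\bot$. No other payments are made.

For each draw, only the report of player $i$ matters, and the truth is optimal for him. If a report differs from the truth on some outcome, then some price separates the two values, and on that draw the lie costs at least $1/2$. So such a lie costs at least $2^{-\ell-b}/(4n)$ in expectation.

Our final mechanism runs the offer mechanism with probability $\eps$, and $\mathcal M_t$ otherwise, where $t$ is the least integer with
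\[
2^{b+2-t}\le\eps\,2^{-\ell-b}/(4n).
\]
Realized utilities in $\mathcal M$ and $\mathcal M_t$ lie in $[-2^b,2^b]$, and $\mathcal M$ is truthful-in-expectation. By Claim~\ref{claim:truncate}, a lie gains at most $2^{b+2-t}$ in $\mathcal M_t$. The loss in the offer mechanism outweighs this gain. A report that agrees with the truth on all of $\Omega$ changes nothing, since only outcomes are queried. The final mechanism is therefore exactly truthful-in-expectation.

Its payments always lie between $0$ and the reported value, and it runs in worst-case polynomial time. Its ratio is at least $(1-\eps)((1-\eps)\alpha-2^{-t})\ge\alpha-3\eps$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:reduction}. \qed

\section{Additional Preliminaries}\label{app:facts}

\subsection{Gross Substitutes}

\begin{proof}[Proof of Fact~\ref{fact:nsd}]
By linearity, it suffices to treat one gross substitutes valuation. Such a valuation is submodular, and satisfies $\Hs_S(i,j)\le\max(\Hs_S(i,l),\Hs_S(l,j))$ for distinct $i,j,l\notin S$; see \cite{PL17}. Let $A=-\Hs_S$. Its rows and columns in $S$ are zero. Submodularity and monotonicity give $0\le A(i,j)\le A(i,i)$. Hence $A(i,j)\ge\min(A(i,l),A(l,j))$ for all $i,j,l$. For each $\tau\ge0$, the relation $A(i,j)>\tau$ is therefore symmetric and transitive. Its indicator matrix is a sum of all-ones blocks, and so is positive semi-definite. The matrix $A$ is the integral of these matrices over $\tau$.
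\end{proof}

\subsection{Results from Probability and Complexity}

\begin{fact}[Brascamp--Lieb inequality \cite{BL76,BoL00}]\label{fact:bl}
Let $\nu$ be a probability measure on an open convex subset of a Euclidean space, with density proportional to $e^{-W}$. Suppose $W$ is twice continuously differentiable with positive definite Hessian. Then every bounded smooth function $\psi$ satisfies
\[
\Var_\nu(\psi)\le\ex_\nu\big[\nabla\psi^T(\nabla^2W)^{-1}\nabla\psi\big]=\ex_\nu\Big[\sup_{u\ne0}\frac{(\partial_u\psi)^2}{u^T\nabla^2W\,u}\Big].
\]
\end{fact}

\begin{fact}[{\cite[Theorem 1]{H16}}]\label{fact:huber}
Let $C>1$ and $\gamma\in(0,1)$. There is an algorithm that, given independent flips of a coin of unknown bias $p\le(1-\gamma)/C$, outputs a flip of bias exactly $Cp$. It uses $O(C/\gamma)$ flips and real operations in expectation.
\end{fact}

A \emph{label cover} instance is a bipartite graph with a left alphabet, a right alphabet, and a map $\pi_e$ from the former to the latter for each edge $e$. A labeling satisfies $e$ if $\pi_e$ sends the label of its left endpoint to the label of its right endpoint.

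\begin{fact}[\cite{ALMSS98,R98,F98}]\label{fact:lc}
For $\delta\in(0,1/2)$, a 3SAT formula of size $N$ can be converted in time $N^{O(\log(1/\delta))}$ into a label cover instance on a bi-regular graph, with alphabets of size between $2$ and $(1/\delta)^{O(1)}$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise, no labeling satisfies more than a $\delta$ fraction of the edges.
\end{fact}

\end{document}
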